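\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}

\numberwithin{equation}{section}

\begin{document}

\title[A short construction of two-phase forward solutions]{A short construction of two-phase forward solutions for one-dimensional forward-backward parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kim and Yan on the Neumann problem for one-dimensional forward-backward parabolic equations with linear convection and reaction. The theorem provides a forward solution for every smooth initial datum and, when the initial slope meets the transition range, infinitely many two-phase forward solutions with nearly the same transition gauge. We obtain the solutions by adding to a classical subsolution one modulated sine wave at a time. A choice of signs makes the increments of the slope square summable, and the gap between the two phases then forces the slopes to converge almost everywhere. The statement on the gauge follows afterwards from weak convergence. Neither Baire's theorem nor a covering of the domain by small squares is needed.
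\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega=(0,1)$, $T>0$ and $\Omega_T=\Omega\times(0,T)$. This paper is concerned with Lipschitz weak solutions of the problem
\begin{equation}\label{problem}
\begin{cases}
u_t=(\sigma(u_x))_x+b(x,t)u_x+c(x,t)u+f(x,t) & \mbox{in $\Omega_T$},\\
u=u_0 & \mbox{on $\Omega\times\{t=0\}$},\\
u_x=0 & \mbox{on $\partial\Omega\times(0,T)$}.
\end{cases}
\end{equation}
We work throughout under the hypotheses of Kim and Yan \cite{KY}. For a fixed $\alpha\in(0,1)$, the initial datum satisfies
\begin{equation}\label{datum}
u_0\in C^{2+\alpha}(\bar\Omega),\qquad u_0'(0)=u_0'(1)=0.
\end{equation}
The flux $\sigma$ has two increasing branches, the \emph{forward phases}: for some $0<s_1<s_2$ and $0<\lambda\le\Lambda$,
\begin{equation}\label{flux}
\begin{cases}
\sigma\in C^{1+\alpha}((-\infty,s_1]\cup[s_2,\infty)),\quad \sigma(s_1)>\sigma(s_2)\ge\sigma(0)=0,\\
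\sigma'>0\;\;\mbox{in $(-\infty,s_1)\cup(s_2,\infty)$},\\
\lambda\le\sigma'\le\Lambda\;\;\mbox{in $(-\infty,s_1/2)\cup(2s_2,\infty)$}.
\end{cases}
\end{equation}
Nothing is required of $\sigma$ on $(s_1,s_2)$. The lower order terms satisfy
\begin{equation}\label{coefficients}
\begin{cases}
b,c,f\in C^{\alpha,\frac\alpha2}(\bar\Omega_T),\quad b\in C^{1,0}(\bar\Omega_T),\\
c(x,t)=b_x(x,t)+d(t)\;\;\mbox{for some $d\in C([0,T])$}.
\end{cases}
\end{equation}

In the absence of lower order terms, H\"ollig \cite{Ho} found infinitely many solutions for a piecewise linear flux, and Zhang \cite{Zh} treated nonlinear fluxes by writing the equation as a differential inclusion. Kim and Yan \cite{KY} solved the full problem (\ref{problem}). They also controlled the proportion in which the two phases are mixed, which they named the \emph{transition gauge}. Their proof combines Baire's theorem with a density lemma. For that lemma the domain is nearly covered by small squares, an almost two-valued oscillation is placed in each square, and the change of the gauge is estimated square by square. Baire's method is also used in the later papers \cite{KY2,Ya}, while Choi, Kim and Koh \cite{CKK} solve a related inclusion by the method of M\"uller and \v Sver\'ak \cite{MS}. In that method, gradients are made to converge by tying each perturbation to a mollification scale of the preceding iterate.

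Our purpose is to prove the theorem of \cite{KY} by a much shorter argument, which rests on three observations. First, a single wave $N^{-2}a(x,t)\sin Nx$, spread over the mixing region, is a good enough perturbation of the stream function. Second, this wave may be added with either sign, and the right signs make the increments of $u_x$ square summable. At almost every point the slopes then approach a two-point set with steps tending to zero, and so they converge. Third, the integrand of the gauge is affine in $u_x$, so the gauge can be ignored during the construction and recovered at the end by weak convergence. Apart from basic real analysis, we quote only the classical solvability of a uniformly parabolic Neumann problem.

Several ingredients are borrowed. The modified parabolic problem and the stream function come from \cite{Zh,KY}. Iteration with modulated waves goes back to Nash \cite{Na}. The principle that a step need only gain a definite amount of $L^2$-norm, without landing near the target set, is taken from Kirchheim \cite[Section 3.3]{Ki} and De Lellis and Sz\'ekelyhidi \cite{DS1,DS2}; see also Sychev \cite{Sy} for direct constructions by almost maximal perturbations. The closest model for our iteration is the treatment of the scalar constraint $|z|=1$ in the lecture notes \cite{Sz}. What we add is the adaptation of these ideas to (\ref{problem}), together with the second and third observations.

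Section \ref{sec:results} states the results, and Section \ref{sec:sub} produces the subsolution from which the iteration starts. Section \ref{sec:admissible} describes the admissible perturbations and states the one lemma that we need. The theorems are proved in Section \ref{sec:proof}, and the lemma in Section \ref{sec:lemma}.

As for notation, $|A|$ is the Lebesgue measure of a set $A$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\Omega_T)$. A function belongs to $C^{k,l}(\bar\Omega_T)$ if its derivatives $\partial_x^i\partial_t^j$ with $j\le l$ and $i+2j\le k$ are continuous on $\bar\Omega_T$. Compactly supported functions are extended by zero.

\section{Main results}\label{sec:results}

Let $r\mapsto s_r^-$, for $r\le\sigma(s_1)$, be the inverse of $\sigma|_{(-\infty,s_1]}$, and let $r\mapsto s_r^+$, for $r\ge\sigma(s_2)$, be the inverse of $\sigma|_{[s_2,\infty)}$. Both functions are continuous and strictly increasing, and $s_r^+-s_r^-\ge s_2-s_1$ wherever both are defined. Put $s_1^*=s^-_{\sigma(s_2)}\ge0$ and $s_2^*=s^+_{\sigma(s_1)}$. The definitions and theorems of this section are those of \cite[Section 2]{KY}.

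\begin{defn}
We call $u\in W^{1,\infty}(\Omega_T)$ a \emph{Lipschitz solution} of (\ref{problem}) if, with $\rho=\sigma(u_x)$,
\begin{equation}\label{weak}
\begin{split}
\int_0^\tau\!\!\int_0^1\big(u\zeta_t-\rho\zeta_x&+(bu_x+cu+f)\zeta\big)\,dxdt\\
&=\int_0^1\big(u(x,\tau)\zeta(x,\tau)-u_0(x)\zeta(x,0)\big)\,dx
\end{split}
\end{equation}
for all $\zeta\in C^\infty(\bar\Omega_T)$ and $\tau\in[0,T]$. It is a \emph{forward solution} if, moreover, $u_x\notin[s_1,s_2]$ a.e.\ in $\Omega_T$.
\end{defn}

\begin{thm}\label{thm:simple}
Under hypotheses (\ref{datum})--(\ref{coefficients}), problem (\ref{problem}) has a forward solution. If $s_1^*<u_0'(x_0)<s_2^*$ at some point $x_0\in\Omega$, then it has infinitely many forward solutions $u$ for which both $\{s_1^*<u_x<s_1\}$ and $\{s_2<u_x<s_2^*\}$ have positive measure.
\end{thm}

The detailed form of this result requires two more notions.

\subsection{Subsolutions and their gauge}
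Let
\[
\begin{split}
K_0&=\{(s_r^\pm,r)\,|\,\sigma(s_2)\le r\le\sigma(s_1)\},\\
U_0&=\{(s,r)\,|\,\sigma(s_2)<r<\sigma(s_1),\;s_r^-<s<s_r^+\}.
\end{split}
\]
To a pair $w=(u,v)\in W^{1,\infty}(\Omega_T;\R^2)$ we attach the flux
\[
\rho_w=v_t-bu-\int_0^x\big(d(t)u(y,t)+f(y,t)\big)\,dy.
\]
By (\ref{coefficients}), $u$ solves the equation in (\ref{problem}) in the sense of distributions exactly when it has a stream function $v$ with $v_x=u$ and $\rho_w=\sigma(u_x)$. This system is the nonlocal differential inclusion of \cite{KY}. The pair $w$ is a \emph{subsolution} if, a.e.\ in $\Omega_T$, we have $v_x=u$ and the point $(u_x,\rho_w)$ lies on the graph of $\sigma$ or in $U_0$.

Let $A\subset\Omega_T$ be a set of positive measure on which $(u_x,\rho_w)\in K_0\cup U_0$ a.e. The \emph{transition gauge} of the subsolution $w$ on $A$ is
\[
\Gamma_w^A=\frac1{|A|}\int_AZ(u_x,\rho_w)\,dxdt,\qquad\mbox{where}\quad Z(s,r)=\frac{s-s_r^-}{s_r^+-s_r^-}.
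\]
The gauge of a solution $u$ is that of the pair formed with its stream function:
\[
\gamma_u^A=\frac1{|A|}\int_AZ(u_x,\sigma(u_x))\,dxdt.
\]

\subsection{Two-phase forward solutions with nearly constant gauge}
Given numbers
\begin{equation}\label{levels}
\sigma(s_2)<r_1<r_2<\sigma(s_1),
\end{equation}
we write
\[
J_1=(-\infty,s^-_{r_1}),\quad J_2=(s^-_{r_1},s^+_{r_2}),\quad J_3=(s^+_{r_2},\infty),\quad I^\pm=[s^\pm_{r_1},s^\pm_{r_2}].
\]
Then $0\in J_1$, $I^-\subset(s_1^*,s_1)$ and $I^+\subset(s_2,s_2^*)$.

\begin{thm}\label{thm:detailed}
Assume (\ref{datum})--(\ref{coefficients}) and (\ref{levels}), and suppose that $u_0'(x_0)\in J_2$ for some $x_0\in\Omega$. Then there is a subsolution $w^*=(u^*,v^*)\in C^{2,1}(\bar\Omega_T)\times C^{3,1}(\bar\Omega_T)$ for which the sets
\begin{equation}\label{regions}
\Omega_T^i=\{(x,t)\in\Omega_T\,|\,u_x^*(x,t)\in J_i\}\quad(i=1,2,3),\qquad E=\Omega_T^2,
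\end{equation}
satisfy $E\ne\emptyset$, $0<\Gamma_{w^*}^E<1$, and
\begin{gather}
\big((0,\delta^*)\cup(1-\delta^*,1)\big)\times(0,T)\subset\Omega_T^1\quad\mbox{for some $\delta^*>0$},\label{strips}\\
\{x\in\Omega\,|\,u_0'\in J_i\}\subset\{x\in\Omega\,|\,(x,0)\in\partial\Omega_T^i\}\subset\{x\in\Omega\,|\,u_0'\in\bar J_i\}\label{traces}
\end{gather}
for $i=1,2,3$. Moreover, for every $\epsilon>0$, problem (\ref{problem}) has infinitely many Lipschitz solutions $u$ such that
\begin{itemize}
\item[(a)] $u=u^*$ in $\Omega_T^1\cup\Omega_T^3$, $\|u-u^*\|_\infty<\epsilon$ and $\|u_t-u_t^*\|_\infty<\epsilon$;
\item[(b)] $u_x\in J_1$ in $\Omega_T^1$, $u_x\in I^-\cup I^+$ a.e.\ in $E$, and $u_x\in J_3$ in $\Omega_T^3$;
\item[(c)] $u_x=s^-_{r_1}$ a.e.\ in $\{u_x^*=s^-_{r_1}\}$, and $u_x=s^+_{r_2}$ a.e.\ in $\{u_x^*=s^+_{r_2}\}$;
\item[(d)] the sets $F_T^\pm=\{(x,t)\in E\,|\,u_x(x,t)\in I^\pm\}$ have measures $|F_T^+|=\gamma_u^E|E|$ and $|F_T^-|=(1-\gamma_u^E)|E|$, and $|\gamma_u^E-\Gamma_{w^*}^E|<\epsilon$.
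\end{itemize}
\end{thm}

\begin{remk}
In the arXiv version of \cite{KY}, the first inclusion in (\ref{traces}) is printed as an equality. This is a slip, since no choice of $u^*$ gives equality for $i=2$. Indeed, the middle set is closed in the interval $\Omega$, while the first set is open, nonempty and, by (\ref{datum}), different from $\Omega$. The corrected form (\ref{traces}) gives the printed equalities away from the points where $u_0'\in\{s^-_{r_1},s^+_{r_2}\}$. Otherwise we have changed only the notation.
\end{remk}

Theorem \ref{thm:detailed} contains the second assertion of Theorem \ref{thm:simple}. To see this, take $r_1$ close to $\sigma(s_2)$ and $r_2$ close to $\sigma(s_1)$, so that $u_0'(x_0)\in J_2$, and take $\epsilon<\min\{\Gamma_{w^*}^E,1-\Gamma_{w^*}^E\}$. The solutions are forward by (b) and (c), and $|F_T^\pm|>0$ by (d).

\section{The subsolution from a modified problem}\label{sec:sub}

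From now on, $r_1$ and $r_2$ are fixed as in (\ref{levels}). The condition $u_0'(x_0)\in J_2$ is assumed only where we say so. We shall use the open set
\[
U=\{(s,r)\,|\,r_1<r<r_2,\;s_r^-<s<s_r^+\}\subset U_0.
\]

\subsection{Modified flux}
Take a smooth nondecreasing function $\theta$ on $\R$ with $\theta=0$ on $(-\infty,r_1]$, $0<\theta<1$ on $(r_1,r_2)$, and $\theta=1$ on $[r_2,\infty)$. Set
\[
g(r)=(1-\theta(r))s_r^-+\theta(r)s_r^+\qquad(r\in\R),
\]
where a term with zero coefficient is omitted. Then $g$ is locally of class $C^{1+\alpha}$, maps $\R$ onto $\R$, and satisfies
\[
g'=(1-\theta)(s^-)'+\theta\,(s^+)'+\theta'\,(s^+-s^-)>0.
\]
Its inverse $\tilde\sigma=g^{-1}$ equals $\sigma$ outside the bounded interval $J_2$. Hence, by (\ref{flux}), $\tilde\sigma\in C^{1+\alpha}(\R)$ and $\tilde\sigma'$ lies between two positive constants. For $s\in J_2$ we have $(s,\tilde\sigma(s))\in U$ and $Z(s,\tilde\sigma(s))=\theta(\tilde\sigma(s))$.

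We now quote the following fact from classical parabolic theory; see \cite[Theorem 13.24]{Ln}, which is applied in the same form in \cite[Section 3]{KY}. \emph{Suppose that $\tilde\sigma\in C^{1+\alpha}(\R)$, that $\tilde\sigma'$ lies between two positive constants, that $b,c,f\in C^{\alpha,\frac\alpha2}(\bar\Omega_T)$, and that (\ref{datum}) holds. Then problem (\ref{problem}), with $\tilde\sigma$ in place of $\sigma$, has a solution $u^*\in C^{2+\alpha,1+\frac\alpha2}(\bar\Omega_T)$.}

Put $\rho^*=\tilde\sigma(u_x^*)$, and define the open sets $\Omega_T^i$ and $E$ by (\ref{regions}). Then
\begin{gather}
u_t^*=\rho_x^*+bu_x^*+cu^*+f\;\;\mbox{in $\Omega_T$},\qquad\rho^*=0\;\;\mbox{on $\partial\Omega\times[0,T]$},\label{star-equation}\\
(u_x^*,\rho^*)\in U\;\;\mbox{in $E$},\qquad\rho^*=\sigma(u_x^*)\;\;\mbox{in $\Omega_T\setminus E$}.\label{star-inclusion}
\end{gather}

\subsection{Properties of the subsolution}
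Let $w^*=(u^*,v^*)$, where $v^*$ is determined, by integration in $t$, from the conditions
\[
v_t^*=\rho^*+bu^*+\int_0^x\big(d(t)u^*(y,t)+f(y,t)\big)\,dy,\qquad v^*(x,0)=\int_0^xu_0(y)\,dy.
\]
By (\ref{coefficients}) and (\ref{star-equation}), $(v_t^*)_x=u_t^*$. Thus $v_x^*=u^*$ and $v^*\in C^{3,1}(\bar\Omega_T)$. Since $\rho_{w^*}=\rho^*$, the pair $w^*$ is a subsolution by (\ref{star-inclusion}).

The function $u_x^*$ is uniformly continuous on $\bar\Omega_T$, equals $0\in J_1$ for $x\in\partial\Omega$, and equals $u_0'$ for $t=0$. This gives (\ref{strips}) and (\ref{traces}). If $u_0'(x_0)\in J_2$, then $E\ne\emptyset$ by (\ref{traces}), and $0<\Gamma_{w^*}^E<1$ because
\begin{equation}\label{star-gauge}
Z(u_x^*,\rho^*)=\theta(\rho^*)\in(0,1)\quad\mbox{in $E$}.
\end{equation}
This proves the assertions of Theorem \ref{thm:detailed} about $w^*$.

\section{Admissible set and oscillation lemma}\label{sec:admissible}

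Suppose that $E\ne\emptyset$, and write $\|\cdot\|_2$ for the norm of $L^2(E)$.

\subsection{Admissible perturbations}
For $\psi\in C_c^\infty(E)$, put
\[
L\psi=\psi_t-b\psi_x-d(t)\psi,\qquad u^\psi=u^*+\psi_x,\qquad\rho^\psi=\rho^*+L\psi.
\]
This amounts to replacing $v^*$ by $v^*+\psi$. By (\ref{coefficients}),
\[
\psi_{xt}=(L\psi)_x+b\psi_{xx}+c\psi_x.
\]
So the pair $(u^\psi,\rho^\psi)\in C^{2,1}(\bar\Omega_T)\times C^{1,0}(\bar\Omega_T)$ again satisfies (\ref{star-equation}), and $u^\psi(\cdot,0)=u_0$. Integration by parts shows that
\begin{equation}\label{linear}
\mbox{identity (\ref{weak}) holds for $(u,\rho)=(u^\psi,\rho^\psi)$.}
\end{equation}

The \emph{admissible set} is
\[
\mathcal A=\{\psi\in C_c^\infty(E)\,|\,(u_x^\psi,\rho^\psi)\in U\;\mbox{everywhere in $E$}\}.
\]
It contains $0$ by (\ref{star-inclusion}). If $\psi\in\mathcal A$, then both $u_x^\psi$ and $u_x^*$ map $E$ into $J_2$, so
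\begin{equation}\label{bound}
|\psi_{xx}|\le|J_2|.
\end{equation}
The distance from the slope to the two phases is measured by
\[
\delta_\psi=\min\big\{u_x^\psi-s^-_{\rho^\psi},\;s^+_{\rho^\psi}-u_x^\psi\big\},
\]
which is a positive, bounded and continuous function on $E$.

\subsection{Oscillation lemma}
One step of the iteration is the following.

\begin{lem}\label{lem:oscillation}
For every $\psi\in\mathcal A$ and $\eta>0$, there is a $\phi\in C_c^\infty(E)$ such that both $\psi+\phi$ and $\psi-\phi$ belong to $\mathcal A$, and
\[
\|\phi_x\|_\infty+\|\phi_{xt}\|_\infty+\|L\phi\|_\infty<\eta,\qquad\|\delta_\psi\|_2\le2\|\phi_{xx}\|_2.
\]
\end{lem}

The function $\phi$ is written down in Section \ref{sec:lemma}.

\section{Proof of Theorems \ref{thm:simple} and \ref{thm:detailed}}\label{sec:proof}

\subsection{Iteration with a choice of signs}

\begin{pro}\label{pro:solution}
Suppose that $E\ne\emptyset$. For every $\eta>0$, there are a Lipschitz solution $u$ of (\ref{problem}) and a function $\rho\in C(\bar\Omega_T)$ such that
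\begin{itemize}
\item[(i)] $u=u^*$ in $\Omega_T\setminus E$, and $u_x=u_x^*$ a.e.\ in $\Omega_T\setminus E$;
\item[(ii)] $r_1\le\rho\le r_2$ and $u_x\in\{s_\rho^-,s_\rho^+\}$ a.e.\ in $E$;
\item[(iii)] $\|u-u^*\|_\infty+\|u_t-u_t^*\|_\infty+\|\rho-\rho^*\|_\infty\le\eta$.
\end{itemize}
\end{pro}

\begin{proof}
\emph{Step 1: Choice of signs.} Let $\psi_0=0$. Given $\psi_n\in\mathcal A$, apply Lemma \ref{lem:oscillation} with $2^{-n-1}\eta$ in place of $\eta$, and call the result $\phi_n$. The conclusions of the lemma do not depend on the sign of $\phi_n$, so we may assume that
\[
\int_E(\psi_n)_{xx}(\phi_n)_{xx}\,dxdt\ge0.
\]
Then $\psi_{n+1}=\psi_n+\phi_n\in\mathcal A$ satisfies
\[
\|(\psi_{n+1})_{xx}\|_2^2\ge\|(\psi_n)_{xx}\|_2^2+\|(\phi_n)_{xx}\|_2^2.
\]
By (\ref{bound}), the series $\sum_n\|(\phi_n)_{xx}\|_2^2$ converges, and by the lemma so does $\sum_n\|\delta_{\psi_n}\|_2^2$. Thus the function $\sum_n\big(|(\phi_n)_{xx}|^2+\delta_{\psi_n}^2\big)$ is integrable on $E$, and hence finite a.e. In particular,
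\begin{equation}\label{small}
(\phi_n)_{xx}\to0\quad\mbox{and}\quad\delta_{\psi_n}\to0\qquad\mbox{a.e.\ in $E$}.
\end{equation}

\emph{Step 2: Convergence.} Write $u_n=u^{\psi_n}$, $\rho_n=\rho^{\psi_n}$ and $p_n=(u_n)_x$. By the first estimate of the lemma, $u_n$, $(u_n)_t$ and $\rho_n$ converge uniformly on $\bar\Omega_T$ to continuous functions $u$, $u_t$ and $\rho$ satisfying (iii). Also, $r_1\le\rho\le r_2$ in $E$.

Fix a point of $E$ at which (\ref{small}) holds. Since $s^\pm_{\rho_n}\to s^\pm_\rho$, we have at this point
\[
|p_{n+1}-p_n|\to0,\qquad\mathrm{dist}\big(p_n,\{s_\rho^-,s_\rho^+\}\big)\to0.
\]
From some index on, both quantities are less than $(s_\rho^+-s_\rho^-)/3$, so the one of $s_\rho^-$, $s_\rho^+$ that is nearer to $p_n$ no longer depends on $n$. Therefore $p_n$ converges to $s_\rho^-$ or to $s_\rho^+$. Outside $E$ we have $(u_n,p_n,\rho_n)=(u^*,u_x^*,\rho^*)$ for all $n$.

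\emph{Step 3: The limit is a solution.} The functions $p_n$ are uniformly bounded by (\ref{bound}) and converge a.e.\ in $\Omega_T$. By dominated convergence, their limit is the weak derivative $u_x$. Thus $u\in W^{1,\infty}(\Omega_T)$, and (i) and (ii) hold. Passing to the limit in (\ref{linear}), we obtain (\ref{weak}) for $(u,\rho)$. Finally, $\rho=\sigma(u_x)$ a.e., by (ii) in $E$ and by (\ref{star-inclusion}) outside $E$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:detailed}]
The subsolution was constructed in Section \ref{sec:sub}. For $k\in\N$, let $(u^k,\rho^k)$ be given by Proposition \ref{pro:solution} with $\eta=1/k$. By (i)--(iii), the solution $u^k$ has properties (a)--(c) as soon as $k>1/\epsilon$.

Let $\chi_k$ be the characteristic function of the set $F_T^+$ belonging to $u^k$. By (ii),
\[
\chi_k=Z(u_x^k,\rho^k)=Z(u_x^k,\sigma(u_x^k))\quad\mbox{a.e.\ in $E$},
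\]
which gives the two equalities in (d). As $Z$ is affine in its first argument,
\[
\chi_k-Z(u_x^*,\rho^*)=\big[Z(u_x^k,\rho^k)-Z(u_x^k,\rho^*)\big]+\frac{u_x^k-u_x^*}{s^+_{\rho^*}-s^-_{\rho^*}}.
\]
The bracket tends to $0$ in $L^\infty(E)$, by (iii) and the uniform continuity of $Z$ on $\bar J_2\times[r_1,r_2]$. The last term tends to $0$ weakly in $L^2(E)$, because $u^k\to u^*$ uniformly, the derivatives $u_x^k$ are uniformly bounded, and the denominator is a fixed function not less than $s_2-s_1$. In view of (\ref{star-gauge}),
\begin{equation}\label{mixing}
\chi_k\rightharpoonup Z(u_x^*,\rho^*)=\theta(\rho^*)\quad\mbox{weakly in $L^2(E)$}.
\end{equation}
Averaging over $E$ gives $\gamma_{u^k}^E\to\Gamma_{w^*}^E$, so (d) holds for all large $k$.

The limit in (\ref{mixing}) takes its values in $(0,1)$, so it is not a characteristic function. Hence no solution occurs infinitely often in the sequence $\{u^k\}$, and every tail of the sequence contains infinitely many different solutions.
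\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
Only the first assertion remains. Choose any $r_1,r_2$ as in (\ref{levels}). If $E=\emptyset$, then $u_x^*$ avoids $J_2\supset[s_1,s_2]$, and $u^*$ is itself a forward solution by (\ref{star-equation}) and (\ref{star-inclusion}). If $E\ne\emptyset$, the solution in Proposition \ref{pro:solution} is forward by (i) and (ii).
\end{proof}

\begin{remk}
The proof gives a little more than was stated. For each solution constructed, $u_t$ and $\sigma(u_x)$ agree a.e.\ with continuous functions on $\bar\Omega_T$. Also, by (\ref{mixing}), $\gamma_{u^k}^A\to\Gamma_{w^*}^A$ for every set $A\subset E$ of positive measure.
\end{remk}

\section{Proof of oscillation lemma}\label{sec:lemma}

\begin{proof}[Proof of Lemma \ref{lem:oscillation}]
Write $\delta=\delta_\psi$. Choose $\xi\in C_c^\infty(E)$ with $0\le\xi\le1$ and $\|\xi\delta\|_2^2>\frac89\|\delta\|_2^2$, and let $S$ be its support. Since $\delta$ is continuous and positive on the compact set $S$, there is a polynomial $q$ with $\frac34\delta<q<\delta$ on $S$. The amplitude $a=\xi q\in C_c^\infty(E)$ then satisfies
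\[
0\le a<\delta\;\;\mbox{in $E$},\qquad\|a\|_2^2>\tfrac12\|\delta\|_2^2.
\]
We claim that
\[
\phi(x,t)=N^{-2}a(x,t)\sin Nx
\]
has the required properties when $N$ is large.

As $N\to\infty$, the functions $\phi_x$, $\phi_{xt}$, $L\phi$ and $\phi_{xx}+a\sin Nx$ are uniformly $O(1/N)$. This gives the first estimate of the lemma. It also gives the second, since by the Riemann--Lebesgue lemma
\[
\lim_{N\to\infty}\|\phi_{xx}\|_2^2=\lim_{N\to\infty}\int_Ea^2\,\frac{1-\cos2Nx}{2}\,dxdt=\tfrac12\|a\|_2^2>\tfrac14\|\delta\|_2^2.
\]
Finally, as $0\le a<\delta$, the compact set
\[
\big\{\big(u_x^\psi(x,t)+\mu a(x,t),\,\rho^\psi(x,t)\big)\,\big|\,(x,t)\in S,\;|\mu|\le1\big\}
\]
is contained in the open set $U$. On $S$, the points
\[
(u_x^{\psi\pm\phi},\rho^{\psi\pm\phi})=(u_x^\psi\pm\phi_{xx},\,\rho^\psi\pm L\phi)
\]
lie within distance $O(1/N)$ of this compact set, and hence in $U$ for large $N$. On $E\setminus S$ they equal $(u_x^\psi,\rho^\psi)\in U$. Thus $\psi\pm\phi\in\mathcal A$.
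\end{proof}

\end{document}
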